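# Correlated Sources over an Interference Channel: A Proof without Interleaving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padakandla used fixed block-length codes to obtain single-letter conditions under which correlated sources can be sent over a two-user interference channel, and showed that they admit sources excluded by the conditions of Liu and Chen. We give a short proof of his theorem. Both encoders apply the same random map to each sub-block of their sources, and the receivers never decode the sub-blocks separately. The analysis consists of one use of the chain rule and bounds on two of its terms. It needs no interleaver, constant composition code or binning, holds at every block-length, and gives a smaller rate loss.

## I. Introduction

Two encoders that observe a common random variable can coordinate their channel inputs by mapping it to a common codeword [5]. If their observations only agree with high probability, long blocks almost never agree, and this method fails. Dueck [4] showed by an example that blocks of a moderate, fixed length can still be used.

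Padakandla [1] turned this observation into a general theorem for the two-user interference channel (IC), in which receiver $j$ must recover source $S_j$. His proof compresses each sub-block with a typical-set code and sends part of the index with a constant composition code. The receivers decode these codewords, and binning repairs their errors. A random interleaver, adapted from Shirani and Pradhan [6], gives each of $l$ outer codebooks a memoryless channel. The mutual information of that channel is then estimated by a continuity argument. The longer account [2] also rests on constant composition codes and interleaving, and we know of no earlier proof that avoids them.

We keep the fixed block-length idea of [4], [1] and replace this construction by a single random map $F$ from source sub-blocks to codewords with independent letters. We regard $F$ as a time-sharing variable, so that only one conditional entropy per receiver has to be bounded. We bound it by giving the receiver the output it would have seen had the encoders agreed. Fano's inequality limits the cost of this gift. The new output is exactly memoryless, so there is nothing to interleave and no unknown channel to estimate.

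The tools are known. The map $F$ is the common-part codebook of Cover, El Gamal and Salehi [5], used at a fixed length. Super-symbols and Fano bounds appear in [1], and Wagner, Kelly and Altuğ [7] compare near and exact common parts in source coding. Lemma 1 is threshold decoding in the manner of Shannon [9]. The Jensen step in Lemma 2 is familiar from channel resolvability and one-shot coding [10], [11]. Lemma 4 is a variant of a classical quadratic bound [12, Problem 5.23]. What is new is the way they are combined, in (12) below.

Section III shows the method on the example of [1] and reproves [1, Thm. 1]. Section IV proves the main theorem [1, Thm. 2] and does not depend on Section III, except for the application in Lemma 5. The conditional decoding variant [1, Thm. 4] follows from the same proof. We do not treat the message-splitting variant [1, Thm. 3], which is stated there without proof.

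## II. Preliminaries: Notation, problem statement, two lemmas

Alphabets are finite and logarithms are natural. We write $h_b$ for binary entropy and $x^+=\max\{x,0\}$. An underline denotes a pair, as in $\underline S=(S_1,S_2)$, and $j$ ranges over $\{1,2\}$.

The sources are IID with pmf $\mathbb W_{\underline S}$, and the IC $\mathbb W_{\underline Y|\underline X}$ is memoryless. Encoder $j$ sees only $S_j$. We call $\underline S$ *transmissible* if block codes with one channel use per source symbol let each receiver $j$ recover its block of $S_j$ with arbitrarily small error probability.

As in [1], let
$$\xi^{[l]}(\underline K)=P(K_1^l\ne K_2^l),\qquad \tau_{l,\delta}(K)=2|\mathcal K|e^{-2\delta^2p_*^2l},$$
where $p_*$ is the least positive probability of $K$, and let
$$E_r(R,p_U,W)=\min_{W'}\big\{D(W'\|W|p_U)+(I(p_U;W')-R)^+\big\}.$$

We use Fano's inequality in the following form. If $Y^n,\tilde Y^n\in\mathcal Y^n$ are equal whenever a binary variable $\Theta$ is $0$, then
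$$H(\tilde Y^n|Y^n)\le H(\Theta)+nP(\Theta=1)\log|\mathcal Y|.\tag{1}$$

The first lemma supplies the outer code.

**Lemma 1.** *$\underline S$ is transmissible if, for some pmf $\mathbb W_{\underline S}\,p_Q\,p_{V_1}p_{V_2}\,p_{X_1|S_1V_1Q}\,p_{X_2|S_2V_2Q}\,\mathbb W_{\underline Y|\underline X}$,*
$$H(S_jV_j|Y_jQ)<H(V_j),\qquad j=1,2.$$

*Proof.* Let $\gamma>0$ be smaller than both gaps. Boldface denotes sequences of length $r$, and $p$ denotes product pmfs. Draw $\mathbf Q$ IID and reveal it to all terminals. For every source sequence $\mathbf s$ of user $j$, draw an independent IID codeword $\mathbf V_j(\mathbf s)$. Encoder $j$ passes $(\mathbf S_j,\mathbf V_j(\mathbf S_j),\mathbf Q)$ through $p_{X_j|S_jV_jQ}$. Receiver $j$ looks for a unique $\mathbf s$ with
$$p(\mathbf s,\mathbf V_j(\mathbf s)\,|\,\mathbf Y_j,\mathbf Q)\ge e^{r\gamma}\,p(\mathbf V_j(\mathbf s)).$$

By the law of large numbers, the true sequence passes this test with probability tending to $1$. Given $(\mathbf S_j,\mathbf Y_j,\mathbf Q)$, the codeword of any $\mathbf s\ne\mathbf S_j$ still has its prior law. Hence $\mathbf s$ passes with probability at most $e^{-r\gamma}\sum_{\mathbf v}p(\mathbf s,\mathbf v|\mathbf Y_j,\mathbf Q)$, and these bounds sum to at most $e^{-r\gamma}$. The average total error therefore tends to $0$. Some realization of $\mathbf Q$, the codebooks and the encoders' randomness does at least as well. ∎

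We shall apply Lemma 1 with sub-blocks of a fixed length $n$ as the symbols. Total lengths not divisible by $n$ cause no difficulty: include the leftover source letters in the codeword index, which multiplies $e^{-r\gamma}$ by at most $|\mathcal S_j|^n$.

The second lemma supplies the inner code. By a *$p_U$-random map* we mean a map $F:\mathcal K^n\to\mathcal U^n$ whose values are drawn independently from $p_U^n$, independently of the sources. For $(K,U,Y)\sim p_Kp_Up_{Y|U}$, put
$$Z=\log\frac{p_Y(Y)}{p_K(K)\,p_{Y|U}(Y|U)},\qquad\text{so that}\quad \mathbb EZ=H(K)-I(U;Y).\tag{2}$$

**Lemma 2.** *Let $K^n$ be IID, let $F$ be a $p_U$-random map, and let $Y^n$ be the output of the memoryless channel $p_{Y|U}$ with input $U^n=F(K^n)$. Then, for independent copies $Z_i$ of $Z$,*
$$H(K^n|Y^nF)\le\mathbb E\log\big(1+e^{Z_1+\dots+Z_n}\big).$$

*Proof.* By Bayes' rule,
$$H(K^n|Y^nF)=\mathbb E\log\left(1+\frac{\sum_{\kappa\ne K^n}p_K^n(\kappa)\,p_{Y|U}^n(Y^n|F(\kappa))}{p_K^n(K^n)\,p_{Y|U}^n(Y^n|U^n)}\right).$$
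Given $(K^n,U^n,Y^n)$, each $F(\kappa)$ with $\kappa\ne K^n$ has law $p_U^n$. The numerator thus has conditional mean at most $p_Y^n(Y^n)$. Apply Jensen's inequality, and note that the triples $(K_i,U_i,Y_i)$ are IID with pmf $p_Kp_Up_{Y|U}$. ∎

## III. A shared random map over isolated channels

**Example 1** ([1], after [4]). Let $\mathcal S_1=\mathcal S_2=\{0,\dots,a-1\}^k$, let $\eta\ge8$ be even, and put $\xi=1/(ka^{\eta k})$. The pair $(0^k,0^k)$ has probability $1-1/k$. For each $c\ne0^k$, the pair $(c,c)$ has probability $(1/k-\xi)/(a^k-1)$, and $(0^k,c)$ has probability $\xi/(a^k-1)$.

Encoder $j$ has input $(U_j,X_j)$ with $U_j\in\{0,\dots,a-1\}$, and receiver $j$ sees $(Y_0,Y_j)$. Here $Y_0=U_1$ if $U_1=U_2$, and $Y_0=0$ otherwise. The private channels $X_j\to Y_j$ are independent and have capacities
$$\mathcal C_1=h_b(2/k)+\tfrac2k\log a,\qquad \mathcal C_2=\mathcal C_1+h_b(2\xi).$$

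The sources have no common part, and $P(S_1\ne S_2)=\xi$. For $a,k\ge2$, direct computation gives
$$\min_cP(S_1=c)\ge\frac1{ka^k},\qquad H(S_1)\le\log a+h_b(1/k),\qquad H(S_2)\ge\log a.\tag{3}$$

For sources with no common part, the Liu–Chen (LC) conditions [3, Thm. 1] reduce to [3, Cor. 1]. We need one of its inequalities, in the form quoted in [1, proof of Lem. 1]. It requires a pmf $\mathbb W_{\underline S}\,p_Q\prod_jp_{W_j|Q}\,p_{U_jX_j|S_jW_jQ}$ with
$$H(S_1)+H(S_2)\le I(S_1U_1X_1;Y_0Y_1|Q\underline W)+I(W_1S_2U_2X_2;Y_0Y_2|Q).\tag{4}$$

**Lemma 3.** *If $k\ge12$ and $a>2^{18}$, Example 1 violates the LC conditions.*

*Proof.* If $U_1,U_2$ are independent with pmfs $q_1,q_2$, the Jensen and Cauchy–Schwarz inequalities give
$$H(Y_0)\le2\log\sum_u\sqrt{P(Y_0=u)}\le2\log\Big(1+\sum_{u\ne0}\sqrt{q_1(u)q_2(u)}\Big)\le2\log2.$$
Following Dueck, condition on whether $\underline S=(0^k,0^k)$. Given this event and $Q$, the inputs are independent. Hence $H(Y_0|Q)\le3\log2+\frac1k\log a$.

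The $j$th term on the right of (4) is at most $H(Y_0|Q)+\mathcal C_j$. The right side is therefore at most $9\log2+\frac6k\log a<\log a$, which contradicts (3). ∎

### A. Coding over the noiseless shared channel

Let $n=a^k$ and let $F:\mathcal S_1^n\to\{0,\dots,a-1\}^n$ be uniformly random. Encoder $j$ sends $F(S_j^n)$ on the shared channel. On its private channel it sends an independent IID word $X_j^n$ with a capacity-achieving pmf. With $U^n=F(S_1^n)$, the chain rule gives
$$H(S_j^nX_j^n|Y_0^nY_j^nF)\le H(U^n|Y_0^n)+H(S_1^n|U^nF)+nH(S_j|S_1)+nH(X_j|Y_j).\tag{5}$$

By (1), the first term is at most $\log2+n^2\xi\log a$, and $H(S_j|S_1)\le h_b(\xi)+\xi k\log a$. For the second term, use Lemma 2 with $Y=U$. By (3), $Z$ has mean at most $h_b(1/k)$ and standard deviation at most $\log(ka^k)$. Since $\log(1+e^x)\le\log2+x^+$,
$$H(S_1^n|U^nF)\le\log2+nh_b(1/k)+\sqrt n\log(ka^k).$$

The first three terms of (5) thus total at most $n[h_b(1/k)+O(ka^{-k/2}\log a)]$, with an absolute implied constant. For large $k$ and all $a\ge2$, this is less than $n\mathcal C_j=nH(X_j)-nH(X_j|Y_j)$. Lemma 1 now applies with $Q=F$ and $V_j=X_j^n$. Together with Lemma 3, this proves the following.

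**Theorem 1** ([1, Thm. 1]). *For all sufficiently large $a$ and $k$, the sources of Example 1 are transmissible although they violate the LC conditions.*

## IV. A shared random map over an arbitrary IC

The general proof repeats (5). The loss terms of [1] can be exponentially small in the block-length, so we use an exponential moment of $Z$ in place of its variance.

**Lemma 4.** *For $Z$ as in (2), write $H=H(K)$, $I=I(U;Y)$ and $L=\log|\mathcal Y|$. For $0\le\lambda\le1$,*
$$\log\mathbb Ee^{\lambda Z}\le\lambda(H-I)+\lambda^2v,\qquad v:=\big(I+\tfrac1e\big)L+2+\tfrac18\log^2\tfrac1{p_*}.$$

*Proof.* Write $Z=T-J$, where $T=\log\frac1{p_K(K)}$ and $J=\log\frac{p_{Y|U}(Y|U)}{p_Y(Y)}$ are independent. Since $T$ has mean $H$ and lies in $[0,\log\frac1{p_*}]$, Hoeffding's lemma [13] gives $\log\mathbb Ee^{\lambda T}\le\lambda H+\frac{\lambda^2}8\log^2\frac1{p_*}$.

For every real $x$,
$$e^{-\lambda x}\le1-\lambda x+\lambda^2\big(Lx^++e^{x-L}+e^{-x}\big).$$
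For $x\le0$, this follows from the power series of $e^{-\lambda x}$. For $x\ge0$, use $e^{-\lambda x}\le1-\lambda x+\lambda^2x^2/2$. We have $x^2/2\le Lx$ if $x\le2L$, and $x^2/2-Lx\le(x-L)^2/2\le e^{x-L}$ otherwise.

Now $\mathbb Ee^{-J}\le1$ and $\mathbb Ee^J=\sum_{u,y}p(u|y)p(y|u)\le e^L$. Also $\mathbb EJ^+\le I+1/e$, because $x^+\le x+e^{-x-1}$. Putting $x=J$ gives $\mathbb Ee^{-\lambda J}\le1-\lambda I+\lambda^2[(I+1/e)L+2]$. Finish with $\log y\le y-1$. ∎

### A. Independent streams

The quantities in the theorem of [1] are
$$g_{\rho,l}=\sum_{j=1}^2\exp\{-l(E_r(A+\rho,p_U,p_{Y_j|U})-\rho)\},$$
$$\mathcal L^S_j=\tfrac1lh_b(\phi)+\phi\log|\mathcal S_j|,\qquad \mathcal L^C_j=h_b(\phi)+\phi\log|\mathcal V_j|+|\mathcal Y_j||\mathcal V_j|\,\phi\log\tfrac1\phi.$$

**Theorem 2** ([1, Thm. 2]). *Suppose we are given*

1. *maps $f_j:\mathcal S_j\to\mathcal K$, with $K_j=f_j(S_j)$;*
2. *$l\in\mathbb N$ and $\delta>0$;*
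3. *a pmf $p_Up_{V_1}p_{V_2}p_{X_1|UV_1}p_{X_2|UV_2}$;*
4. *$A,B\ge0$ and $\rho\in(0,A)$.*

*Let $\phi=g_{\rho,l}+\xi^{[l]}(\underline K)+\tau_{l,\delta}(K_1)$. Then $\underline S$ is transmissible if $\phi<\frac12$ and*
$$A+B\ge(1+\delta)H(K_1),\tag{6}$$
$$B+H(S_j|K_1)+\mathcal L^S_j<I(V_j;Y_j)-\mathcal L^C_j,\qquad j=1,2.\tag{7}$$

*Remark 1.* In [1], $p_U$ must also be a type of length $l$. We do not need this. The alphabets in $\mathcal L_j^C$ carry no subscript there. We take those of user $j$, which gives the smallest loss. The constant composition theorem [8, Thm. 10.2] used in [1] applies only for large $l$, whereas the proof below covers every $l$.

*Remark 2.* Condition (7) forces $I(V_j;Y_j)>0$, so $|\mathcal V_j|\ge2$. Also $I(V_j;Y_j)\le I(V_j;Y_j|U)$, because $U$ and $V_j$ are independent. Hence (7) implies
$$B+H(S_j|K_1)+\tfrac1lh_b(\phi)+2|\mathcal Y_j|\,\phi\log\tfrac1\phi<I(V_j;Y_j|U).\tag{8}$$
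We prove the theorem with the weaker hypothesis (8) in place of (7).

*Proof of Theorem 2.* Set
$$t=\log(1/\phi),\qquad m=\lceil3t\rceil,\qquad n=ml.$$
These do not depend on $j$. Fix $j$, and abbreviate $H=H(K_1)$, $I=I(U;Y_j)$, $N=|\mathcal Y_j|$ and $L=\log N$. Let $p_*$ refer to $K_1$.

We first record what the hypotheses give. Since $g_{\rho,l}\le\phi$, taking $W'=W$ in the definition of $E_r$ shows that $(I-A-\rho)^+\ge t/l>0$. This and $\tau_{l,\delta}(K_1)\le\phi$ yield
$$I\ge A+t/l,\qquad t\le2\delta^2p_*^2l.\tag{9}$$
By (8), $2N\phi t<L\le N/e$, so $te^{-t}<0.2$. But $t>\log2$, and $xe^{-x}>0.2$ on $[\log2,\frac52]$. Therefore
$$t>\tfrac52,\qquad 3t\le m\le4t.\tag{10}$$

*Step 1: the scheme.* Let $F:\mathcal K^n\to\mathcal U^n$ be a $p_U$-random map. Let $V_1^n,V_2^n$ be IID words, independent of each other, of $F$ and of the sources. Encoder $j$ passes $(F(K_j^n),V_j^n)$ through $p_{X_j|UV_j}$ letter by letter. By Lemma 1 with $Q=F$, it suffices to prove
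$$H(S_j^nV_j^n|Y_j^nF)<nH(V_j).\tag{11}$$

Let $U^n=F(K_1^n)$, and let $\Theta$ be the indicator of $K_1^n\ne K_2^n$. If $\Theta=0$, put $\tilde Y^n=Y_j^n$. If $\Theta=1$, draw $\tilde Y^n$ afresh from $\prod_ip_{Y_j|UV_1V_2}(\cdot|U_i,V_{1i},V_{2i})$. In both cases this product is the conditional law of $\tilde Y^n$ given $(\underline S^n,F,V_1^n,V_2^n)$.

It follows that $(K_1^n,F,\tilde Y^n)$ is as in Lemma 2, with channel $p_{Y_j|U}$. Moreover, $U^n$ is IID and independent of $(V_1^n,V_2^n)$, so the triples $(U_i,V_{ji},\tilde Y_i)$ are IID with pmf $p_{UV_jY_j}$. Apply the chain rule in the order $\tilde Y^n,K_1^n,S_j^n,V_j^n$:
$$H(S_j^nV_j^n|Y_j^nF)\le H(\tilde Y^n|Y_j^n)+H(K_1^n|\tilde Y^nF)+nH(S_j|K_1)+nH(V_j|UY_j).\tag{12}$$
It remains to bound the first two terms.

*Step 2: the first term.* The variable $\Theta$ is the maximum of $m$ indicators, each of probability $\xi^{[l]}(\underline K)\le\phi<\frac12$. So $H(\Theta)\le mh_b(\phi)$ and $P(\Theta=1)\le m\phi$. By (1), (10) and $L\le N/e$,
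$$\tfrac1nH(\tilde Y^n|Y_j^n)\le\tfrac1lh_b(\phi)+m\phi L\le\tfrac1lh_b(\phi)+\tfrac32N\phi t.\tag{13}$$

*Step 3: the second term.* We claim that
$$\tfrac1nH(K_1^n|\tilde Y^nF)\le B+\tfrac12N\phi t.\tag{14}$$
This is trivial if $B\ge H$, so assume $B<H$. Then $p_*\le\frac12$, and $H/p_*\ge h_b(p_*)/p_*\ge\max\{\log4,\log\frac1{p_*}\}$.

Put $\epsilon=I+B-H$. By (6) and (9), $\delta H+t/l\le\epsilon\le L$. Consequently
$$w:=\frac{l\epsilon^2}t\ \ge\ \frac{l\delta^2H^2}t+\epsilon\ \ge\ \frac{H^2}{2p_*^2}+\epsilon\ \ge\ \max\Big\{I,\ \tfrac34,\ \tfrac12\log^2\tfrac1{p_*}\Big\}.$$
For the entry $I$ we used $H^2/(2p_*^2)\ge H$ and $H+\epsilon\ge I$. The constant of Lemma 4 therefore satisfies $v\le(2L+3)w$.

Take $\lambda=t/(n\epsilon)$, which lies in $(0,1]$ because $\epsilon\ge t/l$. Since $B\ge0$ and $(1+y)^\lambda\le1+y^\lambda$ for $y\ge0$, we have
$$\log(1+e^x)\le nB+\log(1+e^{x-nB})\le nB+\lambda^{-1}e^{\lambda(x-nB)}.$$
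Lemmas 2 and 4 now give
$$\tfrac1nH(K_1^n|\tilde Y^nF)-B\ \le\ \frac{e^{-n\lambda\epsilon+n\lambda^2v}}{n\lambda}\ =\ \frac{\epsilon\phi}t\exp\Big(\frac tm\cdot\frac vw\Big)\ \le\ \frac{L\phi}t\,e^{1+2L/3}\ \le\ \frac{3N\phi}t.$$
The last step is $L/3\le e^{L/3-1}$. Since $t^2>6$ by (10), the claim (14) follows.

Finally, substitute (13) and (14) into (12). By (8), the result is less than $nI(V_j;Y_j|U)+nH(V_j|UY_j)=nH(V_j)$. This is (11). ∎

The conditions of Theorem 2 themselves admit Example 1, as observed in [1, Lem. 2]. The loss $\mathcal L_j^C$ depends on the private alphabets, which [1] leaves unspecified, so we state a bound on them.

**Lemma 5.** *Suppose the private alphabets in Example 1 have at most $a^k$ letters. For all large $a$ and $k$, the example satisfies the conditions of Theorem 2 and violates the LC conditions.*

*Proof.* Take $K_j=S_j$, $U$ uniform, and channel inputs $(U,V_j)$ with $V_j$ capacity-achieving. Set
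$$l=a^{5k},\quad\delta=\tfrac1k,\quad\rho=a^{-k},\quad A=\log a-3\rho,\quad B=\tfrac1k\log a+(1+\tfrac1k)h_b(\tfrac1k)+3\rho.$$
Then (6) follows from (3). The output determines $U$, so $E_r(A+\rho)=2\rho$ and $g_{\rho,l}=2\exp(-a^{4k})$. Also $\tau_{l,\delta}\le2a^k\exp(-2a^{3k}/k^4)$ and $\xi^{[l]}\le a^{-3k}/k$. Thus $\phi\le a^{-3k}$ for large $k$, and
$$3\rho+H(S_j|S_1)+\mathcal L_j^S+\mathcal L_j^C=O(ka^{1-k}\log a).$$
For large $k$ this is less than $\frac1k\log a$, and $(1+\frac1k)h_b(\frac1k)\le h_b(\frac2k)$. Since $I(V_j;Y_0Y_j)\ge\mathcal C_1$, condition (7) holds. Lemma 3 completes the proof. ∎

### B. Conditional decoding

Because (8) is already conditioned on $U$, superposition requires no further coding argument.

**Theorem 3.** *Theorem 2 remains true if item 3 is replaced by a pmf $p_Up_{X_1|U}p_{X_2|U}$ and (7) is replaced by*
$$B+H(S_j|K_1)+\tfrac1lh_b(\phi)+2|\mathcal Y_j|\,\phi\log\tfrac1\phi<I(X_j;Y_j|U),\qquad j=1,2.$$

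*Proof.* Let $V_j=(V_j(u):u\in\mathcal U)$ have independent entries with pmfs $p_{X_j|U}(\cdot|u)$, and set $X_j=V_j(U)$. The law of $(U,\underline X,\underline Y)$ is unchanged, and $I(V_j;Y_j|U)\ge I(X_j;Y_j|U)$. Hence (8) holds. ∎

This contains [1, Thm. 4], whose loss terms total at least $h_b(\phi)+2|\mathcal Y_j|\,\phi\log\frac1\phi$.
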